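\documentclass[nofootinbib,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Necessary and sufficient criteria for non-perturbative gluon inputs in the hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every form of QCD factorization needs a non-perturbative input, and such inputs are usually modeled one at a time. We consider all gluon inputs of Basic Factorization that are Lorentz covariant, positive and compatible with stability of the hadron, and determine which gluon distributions they can produce. For $K_T$-Factorization written in terms of the gluon virtuality, we invert the exact reduction and obtain a necessary and sufficient test for the four $T$-even distributions. For Collinear Factorization we prove that an unpolarized distribution $g(x)$ comes from such an input if and only if it vanishes at $x=1$ and obeys one explicit linear inequality. This inequality excludes all valence-like inputs, including that of the Resonance Model. For polarized hadrons we strengthen the bound $|\Delta g|\le g$ at every $x$ and find the best possible bound on every Mellin moment above the first. These inequalities are preserved by leading-order DGLAP evolution.
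\end{abstract}

\maketitle

\section{Introduction}

Cross sections of hard hadronic processes are computed by convoluting perturbative contributions with inputs that describe the emission of an active parton. Collinear Factorization keeps only the longitudinal fraction $x$ of the parton momentum $k$, and its inputs are evolved with DGLAP~\cite{dglap}. $K_T$-Factorization~\cite{kt} keeps one more variable. Basic Factorization~\cite{basic} keeps all components of $k$. Its input is a covariant function of $k$ and of the hadron momentum and spin.

Ermolaev and Troyan~\cite{et} studied the gluon inputs in this framework. They imposed power-like infrared (IR) and ultraviolet (UV) restrictions to make the convolutions converge, and proposed the Resonance Model to meet them. They then reduced the model approximately to the other two forms of factorization. The resulting collinear input behaves as $x^\eta$ with $\eta>0$, as does the one in their later paper~\cite{et2}.

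A more flexible covariant input is used in the spectator model of Ref.~\cite{bcrt}, recently extended to the deuteron~\cite{xcl}. There a chosen vertex is weighted with a spectral function of the spectator mass. The passage from an arbitrary covariant tensor to distributions of a vector boson is known exactly from the equivalent photon method~\cite{budnev} and from the work of Manohar, Nason, Salam and Zanderighi~\cite{lux}.

These works go from an input to a distribution. The opposite question is whether a given distribution can come from any acceptable input. It has been answered for on-shell quarks in the covariant parton model~\cite{cpm,dlm}. There $q(x)/x$ must be non-increasing, and D'Alesio, Leader and Murgia~\cite{dlm} showed that covariance strengthens the usual positivity bounds. We borrow from these works the idea of combining covariance with positivity. Their inputs, however, depend on one variable and are fixed by the collinear distributions. An off-shell gluon input consists of four functions of two variables, so very many inputs give the same $g(x)$. The general constraints on gluon distributions known to us are positivity bounds at a fixed momentum~\cite{mr}, such as the bound $|\Delta g|\le g$ used in global fits~\cite{nocera}. They do not restrict the shape of $g(x)$.

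In the present paper we answer this question for off-shell gluons, with no ansatz for the vertex or for the spin and mass spectrum of the spectators. The main result is that a smooth $g(x)$ with $g(1)=0$ comes from a covariant, positive input of a stable hadron if and only if
\begin{equation}\label{main}
-x(2-x)\,\frac{d}{dx}\,\frac{g(x)}{2-x}\;\ge\;4\int_x^1\frac{dx'\,g(x')}{x'(2-x')^2},\qquad 0<x<1 .
\end{equation}

Sect.~II fixes the kinematics and the polarization structure. In Sect.~III we define the admissible inputs and find the exact condition for their IR and UV stability. Sect.~IV treats $K_T$-Factorization. In Sect.~V we prove Eq.~(\ref{main}), derive the bounds on $\Delta g$, and compare with the usual fits. Sect.~VI lists the results and their limitations.

\section{Gluon-hadron scattering in the forward kinematics}

We consider an on-shell gluon with momentum $q$ scattering off a spin-$1/2$ hadron with momentum $p$, mass $M$ and spin $S$. In Basic Factorization the $s$-channel cut of the forward amplitude is
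\begin{equation}\label{conv}
D=\frac1\pi\int_{x>0}\frac{d^4k}{(k^2)^2}\,H^{\lambda\rho}(q,k)\,T_{\lambda\rho}(p,k,S),\qquad x=kn,\quad n=\frac{q}{pq}.
\end{equation}
Here $H$ is the perturbative blob and $T$ is the input. We take at least one of them to be transverse to $k$, so only the components of $T$ orthogonal to $k$ matter. Our $x$ is the fraction called $\beta$ in Ref.~\cite{et}. The material of this Section is standard~\cite{budnev,lux}; we put it in the form needed later.

\subsection{Kinematics of the active gluon}

In the hadron rest frame we choose the axes so that
\begin{equation}
n=(1,0,0,-1)/M,\qquad k=(-\nu,K\hat k),\qquad \hat k=(\sin\theta,0,\cos\theta).
\end{equation}
The virtuality $Q^2=-k^2$ of the active gluon, the squared mass $s=(p-k)^2$ of the spectators and the fraction $x$ are
\begin{equation}\label{kin}
Q^2=K^2-\nu^2,\qquad s=M^2+2M\nu-Q^2,\qquad xM=K\cos\theta-\nu .
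\end{equation}
We take $Q^2>0$, which is justified in Sect.~III. We also define
\begin{equation}
\xi=(K-\nu)/M,\qquad v=\nu/K .
\end{equation}
Thus $\xi$ is the largest $x$ available at given $\nu$ and $Q^2$. After the azimuthal integration, $d^4k=\pi M\,dx\,d\nu\,dQ^2$.

The space orthogonal to $k$ is spanned by
\begin{equation}
e_1=(0,\cos\theta,0,-\sin\theta),\qquad e_2=(0,0,1,0),\qquad e_3=(K,-\nu\hat k)/Q .
\end{equation}
The transverse polarizations of the active gluon are orthogonal to both $k$ and $n$. They are $\varepsilon_1=(0,1,0,0)+nK\sin\theta/x$ and $\varepsilon_2=e_2$. Projecting $\varepsilon_1$ on $e_1$ and $e_3$ gives
\begin{equation}\label{psi}
\varepsilon_1=e_1\cosh\psi+e_3\sinh\psi,\qquad
\cosh\psi=\frac{K-\nu\cos\theta}{xM},\qquad \sinh\psi=\frac{Q\sin\theta}{xM}.
\end{equation}
The helicity vectors are $\varepsilon_\pm=(\varepsilon_1\pm i\varepsilon_2)/\sqrt2$ and $\varepsilon_0=e_1\sinh\psi+e_3\cosh\psi$.

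\subsection{Polarization structure of the input}

Lorentz covariance, parity and time reversal leave four real functions of $\nu$ and $Q^2$ in $T_{ab}=e_a^\lambda T_{\lambda\rho}e_b^\rho$, as they do in the DIS hadronic tensor:
\begin{equation}\label{tab}
T_{ab}={\rm diag}(W_T,W_T,W_L)_{ab}-i\epsilon_{abc}V_c,\qquad V=(W_IS_1,\;W_IS_2,\;W_AS_3).
\end{equation}
Here $S_{1,2,3}$ are the components of the hadron spin along $e_1$, $e_2$ and $\hat k$. With the notation $T[\varepsilon]=\varepsilon^{*\lambda}T_{\lambda\rho}\varepsilon^\rho$, Eqs.~(\ref{psi},\ref{tab}) yield
\begin{align}\label{teps}
&T[\varepsilon_1]=W_T+(W_T+W_L)\sinh^2\psi,\qquad T[\varepsilon_2]=W_T,\nonumber\\
&T[\varepsilon_+]-T[\varepsilon_-]=2\,(W_AS_3\cosh\psi-W_IS_1\sinh\psi).
\end{align}
The density of gluons with polarization $\varepsilon$ per unit $x$ and unit $\ln Q^2$ is
\begin{equation}\label{phi}
\Phi[\varepsilon](x,Q^2)=\frac{xM}{Q^2}\int_{\xi\ge x}d\nu\;T[\varepsilon],
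\end{equation}
where constant factors are absorbed in $T$. We use four distributions:
\begin{itemize}
\item the unpolarized one, $\Phi=\Phi[\varepsilon_1]+\Phi[\varepsilon_2]$;
\item the linearly polarized one, $\Phi_{lin}=\Phi[\varepsilon_1]-\Phi[\varepsilon_2]$;
\item $\Delta\Phi=\Phi[\varepsilon_+]-\Phi[\varepsilon_-]$ for spin along the $z$ axis, where $(S_1,S_3)=(-\sin\theta,\cos\theta)$;
\item $\Delta_T\Phi$, the same difference for spin along $k_\perp$, where $(S_1,S_3)=(\cos\theta,\sin\theta)$, with the weight $k_\perp/Q=K\sin\theta/Q$ inserted under the integral.
\end{itemize}
They are the fixed-virtuality counterparts of $f_1^g$, $h_1^{\perp g}$, $g_{1L}^g$ and $g_{1T}^g$ of Ref.~\cite{bcrt}.

The collinear distributions $g$ and $\Delta g$ are the integrals of $\Phi$ and $\Delta\Phi$ over $\ln Q^2$. In terms of the measures $dw_i=MW_i\,d\nu\,dQ^2/Q^4$,
\begin{align}
g(x)&=x\int_{\xi\ge x}\left[(\cosh^2\psi+1)\,dw_T+\sinh^2\psi\,dw_L\right],\label{g}\\
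\Delta g(x)&=2x\int_{\xi\ge x}\left[\cosh\psi\cos\theta\,dw_A+\sinh\psi\sin\theta\,dw_I\right].\label{dg}
\end{align}
A cut-off $Q^2<\mu^2$, if one is wanted, can be included in the $W_i$.

\section{Admissible inputs in Basic Factorization}

\subsection{General criteria}

We call an input \emph{admissible} when it meets the following criteria.

\medskip
\textbf{Criterion (i)} $T$ depends only on $p$, $k$ and $S$, and has the covariant form (\ref{tab}).

\medskip
\textbf{Criterion (ii)} $T$ is a sum of squared emission amplitudes. That is, it is obtained by contracting the hadron density matrix with a positive semidefinite matrix $\sum_X\langle X|J_a|h\rangle\langle X|J_b|h'\rangle^*$. Here $X$ labels the states of the spectators and $h,h'$ the spin states of the hadron.

\medskip
\textbf{Criterion (iii)} The hadron cannot decay into the spectators and a gluon. That is, $T$ vanishes unless $p-k$ has positive energy and $s\ge M^2$.

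\medskip
The $W_i$ may contain $\delta$-functions. Inequalities between them then refer to their densities with respect to a common measure. Any covariant tree-level vertex that respects parity and time reversal, for spectators of any spin, gives an admissible input when it is weighted with a non-negative spectral function on $s\ge M^2$. The construction of Ref.~\cite{bcrt} is an example.

To solve Criterion (ii), let $(L_c)_{ab}=-i\epsilon_{abc}$ and let $\sigma_c$ be the Pauli matrices. The contraction with the density matrix transposes $\sigma_c$, and this is unitarily equivalent to $\sigma_c\to-\sigma_c$. The matrix of Criterion (ii) is therefore equivalent to
\begin{equation}
W_TL_3^2+W_L(1-L_3^2)-W_AL_3\sigma_3-W_I(L_1\sigma_1+L_2\sigma_2).
\end{equation}
It commutes with $L_3+\sigma_3/2$. At the eigenvalues $\pm3/2$ it equals $W_T-W_A$. At $\pm1/2$ it is a $2\times2$ block with diagonal entries $W_T+W_A$ and $W_L$ and off-diagonal entries of modulus $\sqrt2|W_I|$. So Criterion (ii) is equivalent to
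\begin{equation}\label{pos}
W_T\ge|W_A|,\qquad W_L\ge0,\qquad 2W_I^2\le W_L(W_T+W_A).
\end{equation}
These are the known positivity conditions of polarized DIS~\cite{st}. They imply
\begin{equation}\label{weak}
|W_A|\le W_T,\qquad |W_I|\le\sqrt{W_TW_L}.
\end{equation}

Criterion (iii) gives $M+\nu=\sqrt{s+K^2}\ge\sqrt{M^2+K^2}$, so $\nu\ge0$ and $\xi<1$. For $x>0$, Eq.~(\ref{kin}) then gives $K\cos\theta>\nu$, so $Q^2>0$ and $\cos\theta>0$. A convenient measure of the distance from the threshold $s=M^2$ is
\begin{equation}\label{lam}
\lambda\equiv\frac{(1+v)(2-\xi)}{2}-1=\frac{s-M^2}{2MK}\ \ge\ 0 .
\end{equation}
At the threshold, $v=\xi/(2-\xi)$ and $Q^2=M^2\xi^2/(1-\xi)$, and $\xi$ takes all values in $(0,1)$.

\subsection{IR and UV behavior of the inputs}

Put $z=x/\xi$ and $\bar z=1-z$. Since $\xi M=K(1-v)$, Eqs.~(\ref{kin},\ref{psi}) give
\begin{equation}\label{zform}
\cos\theta=z+v\bar z,\qquad C\equiv z\cosh\psi=1+v\bar z .
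\end{equation}
With $U=1-z^2+v\bar z^2$ it follows that $C^2-z^2=(1+v)U$, $\sin^2\theta=(1-v)U$ and $C\cos\theta=z+vU$. Eqs.~(\ref{g},\ref{dg}) become
\begin{align}
xg(x)&=\int_{\xi\ge x}\xi^2\left[(C^2+z^2)\,dw_T+(1+v)U\,dw_L\right],\label{gz}\\
x\Delta g(x)&=2\int_{\xi\ge x}\xi^2z\left[(z+vU)\,dw_A+\sqrt{1-v^2}\,U\,dw_I\right].\label{dgz}
\end{align}
The kernels $C^2\pm z^2$ in Eq.~(\ref{gz}) never exceed $4$, and they are at least $3/4$ for $z\le1/2$. Let $w(x)$ be the integral of $dw_T+dw_L$ over $\xi\ge x$. Then
\begin{equation}\label{two}
xg(x)\le4w(x),\qquad \frac x2\,g\!\left(\frac x2\right)\ge\frac34\,x^2w(x).
\end{equation}
The condition $\xi\ge x$ is the same as $k_\perp^2=(1-x)(Q^2+xM^2)-xs\ge0$. We obtain:

\medskip
\textbf{Result 1.} \emph{An admissible input gives a finite $g(x)$ for all $0<x<1$ if and only if, for all such $x$,}
\begin{equation}\label{fin}
\int_{x^2M^2/(1-x)}^{\infty}\frac{dQ^2}{Q^4}\int_{M^2}^{(1-x)(M^2+Q^2/x)}ds\;(W_T+W_L)<\infty .
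\end{equation}

We assume Eq.~(\ref{fin}) from now on. By Eq.~(\ref{two}) and dominated convergence, $g$ is then bounded away from $x=0$, is continuous from the left, and tends to zero as $x\to1$.

The restrictions of Ref.~\cite{et} require the input to vanish faster than $k^2$ at $k^2\to0$ and to decrease with $s$. They were formulated for the full amplitude. Neither is needed for $g(x)$ to be finite: the point $k^2=0$ is never reached, and $s$ is bounded at fixed $x$ and $Q^2$. For instance, $W_T=e^{-Q^2/Q_0^2}s^\kappa$ obeys Eq.~(\ref{fin}) for every $\kappa$.

Positivity, in contrast, is a real restriction on the Resonance Model. Its input contains the factor $Z=\prod_{r=1,2}(s-M_r^2+i\Gamma_r)^{-1}$, for which
\begin{equation}
-\Im Z=|Z|^2\left[\Gamma_1(s-M_2^2)+\Gamma_2(s-M_1^2)\right].
\end{equation}
This changes sign between the two resonances. Criterion (ii) therefore fails when they lie above the threshold.

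\section{Gluon inputs in $K_T$-Factorization}

For an external gluon of definite helicity, $H$ is invariant under rotations of the plane orthogonal to $q$ and $k$. Hence it is diagonal in the basis $\varepsilon_\pm,\varepsilon_0$, and its diagonal elements $H_a$ depend only on $kq$ and $k^2$. The integral over $\nu$ in Eq.~(\ref{conv}) then acts on the input alone:
\begin{equation}\label{kt}
D=\int\frac{dx}{x}\,\frac{dQ^2}{Q^2}\sum_{a=\pm,0}H_a(x,Q^2)\,\Phi[\varepsilon_a](x,Q^2).
\end{equation}
As in the photon case~\cite{budnev}, this two-dimensional convolution is exact. The reduction of Ref.~\cite{et} is confined to the region $Q^2\approx k_\perp^2$; using $Q^2$ as the variable removes that restriction. We now show that the reduction can be inverted. In this Section the input is assumed to have a density in $Q^2$, and $Q^2$ is held fixed.

Introduce
\begin{equation}
\omega=\frac\nu Q,\qquad \gamma=\frac{xM}{Q},\qquad u=\frac12\left(\frac1\gamma-\gamma\right),\qquad u+\gamma=\sqrt{1+u^2}.
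\end{equation}
Eq.~(\ref{phi}) becomes $\Phi[\varepsilon]=\gamma\int d\omega\,T[\varepsilon]$, with the range $Q/2M\le\omega\le u$. Eqs.~(\ref{kin},\ref{psi}) give
\begin{equation}\label{ang}
\cos\theta=\frac{\gamma+\omega}{\sqrt{1+\omega^2}},\quad
\cosh\psi=\frac{1/\gamma-\omega}{\sqrt{1+\omega^2}},\quad
\sin^2\theta=\frac{2\gamma(u-\omega)}{1+\omega^2},\quad
\sinh\psi=\frac{\sin\theta}{\gamma},
\end{equation}
and $k_\perp/Q=\sqrt{1+\omega^2}\,\sin\theta$. Define
\begin{equation}\label{y12}
Y_1=\frac{\omega W_A+W_I}{1+\omega^2},\qquad Y_2=\frac{W_A-\omega W_I}{1+\omega^2},\qquad
I_{1,2}(u)=\int^u d\omega\,(u-\omega)\,Y_{1,2}.
\end{equation}
Then $W_A=\omega Y_1+Y_2$ and $W_I=Y_1-\omega Y_2$. Substituting Eq.~(\ref{ang}) in Eq.~(\ref{teps}), we find
\begin{align}\label{four}
\Phi-\Phi_{lin}&=2\gamma\int^u d\omega\,W_T,\nonumber\\
\Phi_{lin}&=2\int^u d\omega\,(u-\omega)\,\frac{W_T+W_L}{1+\omega^2},\nonumber\\
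\Delta\Phi&=2\gamma\int^u d\omega\,\left[W_A+2(u-\omega)Y_1\right]=2\gamma\,(uI_1+I_2)',\nonumber\\
\Delta_T\Phi&=4\gamma\,(I_2-\gamma I_1).
\end{align}
A prime denotes $\partial/\partial u$. All functions are set to zero at $u<Q/2M$, and derivatives are taken in the sense of distributions, so that threshold terms are included.

The last two lines of Eq.~(\ref{four}) are linear equations for $I_1$ and $I_2$. Their solution is
\begin{equation}\label{i12}
J=\int^u du\,\frac{\Delta\Phi}{2\gamma},\qquad
I_1=\frac{J-\Delta_T\Phi/4\gamma}{\sqrt{1+u^2}},\qquad I_2=J-uI_1 .
\end{equation}
Since $I_{1,2}''=Y_{1,2}$, the input at $\nu=Qu$ is
\begin{align}\label{inv}
W_T&=\left(\frac{\Phi-\Phi_{lin}}{2\gamma}\right)', &
W_L&=\frac{1+u^2}{2}\,\Phi_{lin}''-W_T,\nonumber\\
W_A&=uI_1''+I_2'', &
W_I&=I_1''-uI_2''.
\end{align}
Differentiation is invertible on distributions that vanish at $u<Q/2M$. So every step can be reversed: for any four functions with this support, the $W_i$ of Eq.~(\ref{inv}) reproduce them through Eq.~(\ref{four}). This proves:

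\medskip
\textbf{Result 2.} \emph{Four functions $\Phi$, $\Phi_{lin}$, $\Delta\Phi$, $\Delta_T\Phi$ come from an admissible input if and only if they vanish at $Q^2<x^2M^2/(1-x)$ and the expressions (\ref{inv}) are measures obeying Eq.~(\ref{pos}). The input is then unique and is given by Eq.~(\ref{inv}).}

\subsection{Discussion of the inversion}

Result 2 shows that the step from Basic Factorization to Eq.~(\ref{kt}) loses no information. It also relates different values of $x$, which the bounds of Ref.~\cite{mr} do not. In particular, $\Phi_{lin}$ must be non-negative and convex in $u$, and $(\Phi-\Phi_{lin})/x$ must be non-increasing in $x$.

At small $x$ the gluon is often taken to be polarized along $k_\perp$, so that $\Phi_{lin}=\Phi$. If this is imposed at all $x$, Eq.~(\ref{inv}) gives $W_T=0$. Such a distribution, extended by zero below the threshold, is admissible exactly when it is convex in $u$, and it must have $\Delta\Phi=\Delta_T\Phi=0$.

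\section{Gluon inputs in Collinear Factorization}

After the integration over $Q^2$ the input can no longer be recovered. Nevertheless, the set of all possible $g(x)$ has a simple description. The reason is that every kernel in Eq.~(\ref{g}) is a positive superposition of the kernels of $W_T$ at the threshold. This becomes visible in the variables
\begin{equation}\label{yf}
y=\ln\frac{2-x}{x},\qquad y_\xi=\ln\frac{2-\xi}{\xi},\qquad t=y-y_\xi,\qquad F(y)=\frac{g(x)}{2-x}.
\end{equation}

\subsection{Unpolarized hadrons}

Eq.~(\ref{zform}) gives $\cosh\psi=1+(1+v)(\xi/x-1)$, and Eq.~(\ref{yf}) gives $\xi/x-1=(2-\xi)(e^t-1)/2$. With the definition (\ref{lam}) we obtain
\begin{equation}\label{ct}
\cosh\psi=e^t+\lambda(e^t-1).
\end{equation}
Squaring this, we have
\begin{align}
e^{-t}\sinh^2\psi&=2(1+\lambda)\left[\sinh t+\lambda(\cosh t-1)\right],\label{kl}\\
e^{-t}(\cosh^2\psi+1)&=2\cosh t+2\lambda\sinh t+2\lambda(1+\lambda)(\cosh t-1).\label{ktt}
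\end{align}
Since $x/(2-x)=e^{-y_\xi}e^{-t}$, Eq.~(\ref{g}) reads
\begin{equation}\label{f}
F(y)=\int_{t\ge0}e^{-y_\xi}\left[e^{-t}(\cosh^2\psi+1)\,dw_T+e^{-t}\sinh^2\psi\,dw_L\right].
\end{equation}

Now define
\begin{equation}\label{m}
m(y)=F(y)-\int_0^y dy'\,(y-y')\,F(y').
\end{equation}
The map $F\to m$ commutes with shifts to larger $y$. On functions that vanish at $t<0$ it acts as
\begin{equation}\label{table}
\cosh t\to1,\qquad \sinh t\to t,\qquad \cosh t-1\to t^2/2 .
\end{equation}
We apply it to Eq.~(\ref{f}). The integrations can be interchanged because the integrands are non-negative. The result is
\begin{equation}\label{mw}
m(y)=\int_{t\ge0}e^{-y_\xi}\Big\{\left[2+2\lambda t+\lambda(1+\lambda)t^2\right]dw_T+(1+\lambda)\left(2t+\lambda t^2\right)dw_L\Big\}.
\end{equation}
As $\lambda\ge0$, both kernels are non-negative and non-decreasing in $t$. Therefore $m(y)$ is non-decreasing.

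Conversely, suppose that $m$ is non-decreasing and that $g\to0$ as $x\to1$. Then $m(0^+)=0$, and $dm$ is a non-negative measure on $y>0$. We take an input supported at $s=M^2$, with
\begin{equation}\label{build}
dw_T=dw_A=\tfrac12\,e^{y_\xi}\,dm(y_\xi),\qquad w_L=w_I=0 .
\end{equation}
It is admissible and has $\lambda=0$, so Eq.~(\ref{mw}) returns the given $m$. Eq.~(\ref{m}) is a Volterra equation for $F$ and has only one locally bounded solution. Hence this input reproduces the given $g$. We have proved:

\medskip
\textbf{Result 3.} \emph{Let $g(x)$ be continuous from the left and bounded on every interval $[x_0,1)$ with $x_0>0$. It comes from an admissible input if and only if $g\to0$ as $x\to1$ and the function $m(y)$ of Eqs.~(\ref{yf},\ref{m}) is non-decreasing. In that case}
\begin{equation}\label{rep}
F(y)=\int_{0<y'\le y}\cosh(y-y')\,dm(y').
\end{equation}

For smooth $g$ the condition is $dF/dy\ge\int_0^yF\,dy'$. With $dy=-2\,dx/[x(2-x)]$ this is Eq.~(\ref{main}).

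Eq.~(\ref{build}) shows that every admissible $g(x)$ is reproduced by spectators of the single mass $M$. So $g(x)$ alone cannot establish resonances, or any other structure above the threshold, unless the form factors are restricted beforehand.

\subsection{Polarized hadrons}

We first bound $\Delta g$ at each $x$. Eq.~(\ref{ct}) gives $1\le e^{-t}\cosh\psi\le1+\lambda t$. Eq.~(\ref{kl}) gives
\begin{equation}
e^{-2t}\sinh^2\psi=(1+\lambda)\left[1-e^{-2t}+\lambda(1-e^{-t})^2\right]\le(1+\lambda)(2t+\lambda t^2).
\end{equation}
Using Eq.~(\ref{weak}), and then $2\cos\theta+\sin^2\theta\le2$, we get
\begin{align}
2e^{-t}\left|W_A\cosh\psi\cos\theta+W_I\sinh\psi\sin\theta\right|
&\le\left(2e^{-t}\cosh\psi\cos\theta+\sin^2\theta\right)W_T+e^{-2t}\sinh^2\psi\;W_L\nonumber\\
&\le(2+2\lambda t)\,W_T+(1+\lambda)(2t+\lambda t^2)\,W_L .
\end{align}
Comparison of Eq.~(\ref{dg}) with Eq.~(\ref{mw}) now shows that $|\Delta g|/(2-x)\le m$. In terms of $x$:

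\medskip
\textbf{Result 4.} \emph{For every admissible input and every $0<x<1$,}
\begin{equation}\label{point}
|\Delta g(x)|\le g(x)-2(2-x)\int_x^1\frac{dx'\,g(x')}{x'(2-x')^2}\,\ln\frac{x'(2-x)}{x(2-x')}.
\end{equation}

The coefficient of the subtracted term cannot be increased. For the input (\ref{build}) concentrated at one $\xi$, the ratio of the two sides is $\cos\theta$, which tends to $1$ as $\xi\to1$.

We turn to the moments. For $j>0$ put
\begin{equation}\label{pj}
r=\frac{j(j+2)}{(j+1)(j+3)},\qquad P_j=\frac{j+\sqrt{j^2+4(j+1)r^2}}{2(j+1)} .
\end{equation}
The number $P=P_j$ solves $(j+1)P^2-jP-r^2=0$, and $P<1$ because $r<1$. Equivalently,
\begin{equation}\label{ray}
P=\max_\kappa\frac{j+2r\kappa}{j+1+\kappa^2}.
\end{equation}
Taking $\kappa=1$ and using $1-r=(2j+3)/[(j+1)(j+3)]$, we find
\begin{equation}\label{low}
P\ge1-\frac{2(2j+3)}{(j+1)(j+2)(j+3)}\ge1-\frac{9}{(j+3)^2}=\frac{j(j+6)}{(j+3)^2}.
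\end{equation}
The second inequality reduces to $4j^2+18j+18\le9j^2+27j+18$.

We write $\langle f\rangle=\int_0^1dz\,z^{j-1}f$. By Eqs.~(\ref{weak},\ref{gz},\ref{dgz}), the bound $\int x^j|\Delta g|\,dx\le P\int x^jg\,dx$ follows if, for all $0\le v\le1$,
\begin{equation}\label{need}
2\langle z(z+vU)\rangle W_T+2\sqrt{1-v^2}\,\langle zU\rangle\sqrt{W_TW_L}
\le P\langle C^2+z^2\rangle W_T+P(1+v)\langle U\rangle W_L .
\end{equation}
We have $\langle z(1-z^2)\rangle=r\langle1-z^2\rangle$ and $\langle z\bar z^2\rangle/\langle\bar z^2\rangle=j/(j+3)<r$. Hence $\langle zU\rangle\le r\langle U\rangle$. By the inequality of arithmetic and geometric means, the second term on the left of Eq.~(\ref{need}) is then at most
\begin{equation}
P(1+v)\langle U\rangle W_L+\frac rP(1-v)\langle zU\rangle W_T .
\end{equation}
It is therefore enough to prove that
\begin{equation}
P\langle C^2+z^2\rangle-2\langle z(z+vU)\rangle-\frac rP(1-v)\langle zU\rangle\equiv\Lambda_0+2\Lambda_1v+\Lambda_2v^2\ \ge\ 0 .
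\end{equation}
Since $(1-v)U=1-z^2-2vz\bar z-v^2\bar z^2$, the coefficients are
\begin{align}
\Lambda_0&=\frac{2\left[(j+1)P^2-jP-r^2\right]}{j(j+2)P}=0,\nonumber\\
\Lambda_1&=P\langle\bar z\rangle-\langle z\bar z\rangle-\left(1-\frac rP\right)\langle z^2\bar z\rangle,\nonumber\\
\Lambda_2&=P\langle\bar z^2\rangle-\left(2-\frac rP\right)\langle z\bar z^2\rangle .
\end{align}
Using $r/P\ge r$ and $1-r\le3/(j+3)$, we obtain
\begin{align}
\frac{\Lambda_1}{\langle\bar z\rangle}&\ge P-\frac{j}{j+2}-(1-r)\frac{j(j+1)}{(j+2)(j+3)}=P-\frac{j(j+6)}{(j+3)^2},\nonumber\\
\frac{\Lambda_2}{\langle\bar z^2\rangle}&\ge P-(2-r)\frac{j}{j+3}\ge P-\frac{j(j+6)}{(j+3)^2}.
\end{align}
Both are non-negative by Eq.~(\ref{low}). This proves Eq.~(\ref{need}).

To see that $P$ cannot be lowered, take an input at one point of the threshold with
\begin{equation}\label{opt}
W_T:W_A:W_I:W_L=1:1:\kappa:\kappa^2,\qquad \kappa=r/P .
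\end{equation}
It obeys Eq.~(\ref{pos}), and this $\kappa$ realizes the maximum in Eq.~(\ref{ray}). As $\xi\to0$ we have $v\to0$, and the ratio of the moments of Eqs.~(\ref{dgz}) and (\ref{gz}) tends to that maximum. Thus:

\medskip
\textbf{Result 5.} \emph{For every admissible input and every $j>0$,}
\begin{equation}\label{mom}
\int_0^1dx\,x^j\,|\Delta g(x)|\le P_j\int_0^1dx\,x^j\,g(x),
\end{equation}
\emph{and the constant $P_j$ of Eq.~(\ref{pj}) is the best possible one.}

\medskip
The usual positivity bound has $1$ in place of $P_j$. For the momentum fraction we get $P_1=(4+\sqrt{34})/16\approx0.614$, and $P_j\approx4j/3$ at small $j$.

Eq.~(\ref{mom}) also bounds the polarization at small $x$. Suppose that $xg\sim x^{-j}$ as $x\to0$, with $j>0$, and that $|\Delta g|/g$ has a limit. Moments of order $j'\downarrow j$ are dominated by small $x$, so this limit is at most $P_j$. The value $P_j$ is attained by the threshold input (\ref{opt}) with $\xi^2dw_T=\xi^{-j-1}d\xi$, as dominated convergence in Eqs.~(\ref{gz},\ref{dgz}) shows. A suppression of $\Delta g/g$ at small $x$ was argued from color coherence in Ref.~\cite{bbs}. Here it is tied quantitatively to the slope of the unpolarized distribution.

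\subsection{Impact of the DGLAP evolution}

The proofs of Eqs.~(\ref{point},\ref{mom}) and of the monotonicity of $m$ used only the representation (\ref{gz},\ref{dgz}), with weights obeying Eq.~(\ref{weak}) on the region
\begin{equation}\label{reg}
0<\xi\le1,\qquad \xi/(2-\xi)\le v\le1 .
\end{equation}
Let $\mathcal K$ be the convex cone of all pairs $(g,\Delta g)$ of this form.

The leading-order kernels obey $|\Delta P_{ab}(z)|\le P_{ab}(z)$ at $z<1$, and their singular terms are diagonal. Upward evolution therefore keeps the densities of definite helicity non-negative~\cite{blt}. Applied to the full system, this preserves $|\Delta\Sigma|\le\Sigma$ for the quark singlet. Applied to $P_{gg}$ alone, it shows that $E=\exp(\tau P_{gg}\otimes)$ and $\Delta E=\exp(\tau\Delta P_{gg}\otimes)$ are convolutions with measures on $(0,1]$ such that $|\Delta E|\le E$. Here $d\tau=(\alpha_s/2\pi)\,d\ln\mu^2$. The evolved gluon distribution is
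\begin{equation}\label{duh}
g(\tau)=E(\tau)\otimes g(0)+\int_0^\tau d\tau'\,E(\tau-\tau')\otimes P_{gq}\otimes\Sigma(\tau'),
\end{equation}
and the same formula holds for the polarized quantities.

At $v=1$ the kernels of $w_T$ and $w_A$ in Eqs.~(\ref{gz},\ref{dgz}) are $2(1+\bar z^2)$ and $2z(2-z)$. Up to a common factor these are $zP_{gq}$ and $z\Delta P_{gq}$. Hence the pair $(P_{gq}\otimes\Sigma,\,\Delta P_{gq}\otimes\Delta\Sigma)$ lies in $\mathcal K$.

Convolution with $(E,\Delta E)$ lowers $\xi$ at fixed $v$, which preserves the region (\ref{reg}). It multiplies $w_{T,L}$ by $E$ and $w_{A,I}$ by $\Delta E$, which preserves Eq.~(\ref{weak}). So it maps $\mathcal K$ into itself, and Eq.~(\ref{duh}) gives:

\medskip
\textbf{Result 6.} \emph{Suppose that at some scale the gluon distributions come from an admissible input and $|\Delta\Sigma|\le\Sigma$. Under leading-order DGLAP evolution, $m$ remains non-decreasing and Eqs.~(\ref{point},\ref{mom}) remain valid at all higher scales.}

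\medskip
At this order, a violation at one scale excludes admissible inputs at all lower scales.

\subsection{Comparison with the Resonance Model and the DGLAP fits}

For $a,b\ge0$ we have $\cosh(a+b)\ge\frac12e^a\cosh b$. Eq.~(\ref{rep}) then gives $F(y)\ge\frac12e^{y-y'}F(y')$ for $y>y'$. In terms of $x$,
\begin{equation}\label{half}
xg(x)\ \ge\ \frac12\left(\frac{2-x}{2-x'}\right)^2x'g(x')\ \ge\ \frac12\,x'g(x')\qquad\text{for all }x<x'.
\end{equation}
So the momentum density never falls below one half of its value at any larger $x$. The constant $1/2$ is optimal, because the threshold kernel tends to $1+z^2$ as $\xi\to0$.

In particular, $xg$ cannot tend to zero at $x\to0$ unless $g\equiv0$. This excludes the inputs $x^\eta e^{-cx}$ of Refs.~\cite{et,et2}, whether they are read as $g$ or as $xg$. The valence-like gluon inputs of Ref.~\cite{grv} cannot come from an admissible input either.

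This conclusion hardly depends on Criterion (iii). Without that criterion, Eq.~(\ref{gz}) still gives the contribution of spacelike $k$, now with $|v|<1$, and the other contributions are non-negative. Fatou's lemma yields
\begin{equation}
\liminf_{x\to0}\,xg(x)\ge\int_{k^2<0}\xi^2(1+v)^2\,(dw_T+dw_L).
\end{equation}
A positive covariant input can therefore give $xg\to0$ only if it contains no spacelike gluons at all.

Finally, consider the fit $g=Nx^{-a}(1-x)^b$ with $N>0$ and $b\ge1$. Eq.~(\ref{half}) requires $a\ge1$. Conversely, for $a\ge1$ the function $xg$ is convex and non-increasing, and it vanishes at $x=1$. It is then a positive superposition of the functions $\max(\xi-x,0)$ with $0<\xi\le1$. These are proportional to the kernel $4\bar z$ of $w_L$ at $v=1$, so $m$ is non-decreasing. By Result 3, the fit is admissible exactly when $a\ge1$. Ref.~\cite{et} proposed to drop the factor $x^{-a}$ as an effect of perturbative resummation. We see that at least the factor $1/x$ belongs to the input itself.

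Monotonicity of $xg$ is not sufficient. For $xg=1-x^2$ we have $F=(1+\cosh y)/2-e^{-y}$. Eq.~(\ref{table}) gives $m=y-y^2/4$, which decreases at $y>2$, so this distribution is not admissible.

\section{Summary}

We have studied the whole class of gluon inputs that are covariant, positive and compatible with stability of the hadron. Eq.~(\ref{fin}) is the exact condition for such an input to give finite distributions. In $K_T$-Factorization, Eq.~(\ref{inv}) recovers the input from the four $T$-even distributions, and together with Eq.~(\ref{pos}) it is a complete test of them. In Collinear Factorization, Result 3 describes all possible unpolarized distributions and Eq.~(\ref{build}) constructs an input for each of them. For polarized hadrons we obtained the pointwise bound (\ref{point}) and the optimal moment bounds (\ref{mom}). The collinear inequalities survive leading-order evolution.

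These results have three limitations. First, they concern the cut of the amplitude and rest on Criterion (i). In full QCD the gauge links make the correlator depend on the direction $n$~\cite{goeke}. We therefore make no claim about $\overline{\rm MS}$ distributions as such: a fit that violates our inequalities is not thereby inconsistent with QCD, but no admissible input can reproduce it. Second, Result 2 is a test at fixed virtuality, and we have not found a similar local test at fixed $k_\perp$. Third, Eqs.~(\ref{point},\ref{mom}) are only shown to be necessary. A complete description of the possible pairs $(g,\Delta g)$ remains open.

\end{document}
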